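\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\norm}[1]{\lVert#1\rVert_{1/2}}
\renewcommand{\H}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\l}{\lambda}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Curves of Full Area and the First Phase Transition of the Loewner Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loewner driving terms of Lip$(1/2)$ norm less than 4 generate quasi-arcs, which have zero area and are conformally removable. We prove that both properties fail already at norm 4. There is a driving term of norm 4 whose trace is a simple curve passing through almost every point of the upper half-plane, and area can be replaced here by any $\sigma$-finite measure. We also show that the supremum of the Hausdorff dimensions of traces of norm at most $\sigma$ tends to 2 as $\sigma$ increases to 4. Thus the deterministic phase transitions for area, dimension, removability and uniqueness of conformal welding all occur exactly at 4, in contrast with SLE.
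\end{abstract}

\tableofcontents

\section{Introduction and Results}\label{intro}

The Loewner equation driven by $\sqrt\kappa$ times a Brownian motion produces the random curve $SLE_\kappa$. Almost surely, this curve is simple if $\kappa\le4$, touches itself but has zero area if $4<\kappa<8$, and fills space if $\kappa\ge8$ (\cite{RS}, \cite{LSW}). For a deterministic driving term $\l$, the parameter corresponding to $\kappa$ is
$$\norm\l=\sup_{s\ne t}\frac{|\l(t)-\l(s)|}{\sqrt{|t-s|}}.$$
Marshall and Rohde \cite{MR} and Lind \cite{Li} located the first deterministic transition: the trace is a quasi-arc if $\norm\l<4$, while at norm 4 it may fail to be simple. Lind and Rohde \cite{LR} proved that there is a second one: a trace with an interior point has norm at least $4.0001$. They also constructed a simple trace of positive area with finite but unspecified norm, and noted that it is neither conformally removable nor determined by its welding.

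This leaves the question of where in the deterministic phase diagram area first appears, and where removability is lost. The analogy with SLE suggests that both happen well beyond the first transition. Indeed, $SLE_4$ has dimension $3/2$ \cite{B} and is removable \cite{KMS}, and for SLE area arrives together with interior at $\kappa=8$. We show that the deterministic equation behaves in the opposite way:

\begin{thm}\label{main}
Let $\mu$ be a $\sigma$-finite Borel measure on $\H$. There is a driving term $\l:[0,\infty)\to\R$ with $\norm\l\le4$ whose trace $\gamma$ is a simple curve in $\H\cup\{0\}$ and satisfies
$$\mu\big(\H\setminus\gamma[0,\infty)\big)=0.$$
In particular, a simple trace of norm $4$ can pass through Lebesgue almost every point of $\H$.
\end{thm}

The constant 4 cannot be lowered, because quasi-arcs have zero area. For a purely atomic measure, a trace of norm at most 4 through all the atoms is provided by \cite[Proposition 1.2]{LR}. Theorem \ref{main} shows that the gap above 4 which Lind and Rohde found for interior has no counterpart for measure. There is therefore a deterministic phase that SLE does not have, in which traces can have full area but cannot have interior.

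The transition can also be seen from below. Let $\Delta(\sigma)$ be the supremum of the Hausdorff dimensions of traces with $\norm\l\le\sigma$.

\begin{thm}\label{dim}
There is a constant $C$ so that, for all $\sigma<4$ sufficiently close to $4$,
$$2-\frac{C}{\log\frac1{4-\sigma}}\ \le\ \Delta(\sigma)\ <\ 2.$$
\end{thm}

Only the lower bound is new, and we do not claim that its rate is optimal. Call a simple curve $\gamma[0,T]$ with $\gamma(0)\in\R$ and $\gamma(0,T]\subset\H$ a \emph{slit}. Slits of norm less than 4 are removable, and hence determined by their welding. From Theorem \ref{main} we obtain

\begin{cor}\label{weld}
There is a slit of norm exactly $4$ that has positive area and is not conformally removable. For every $\e>0$, uncountably many slits of norm at most $4+\e$ have the same conformal welding as this one.
\end{cor}

The closest earlier examples known to us, besides those of \cite{LR}, are the spirals of Lind, Marshall and Rohde \cite{LMR}. These can accumulate on the boundary of an arbitrary full continuum, and the local norm of the driving term tends to 4, but the final hull is not generated by a curve. The geometric criteria for Lip$(1/2)$ driving terms in \cite{LR} and \cite{K} do not give explicit bounds on the norm. Our proof works with the driving term directly. It uses the explicit solutions for $c\sqrt{1-t}$ from \cite{KNK} and \cite{LMR}, and the idea from \cite[Section 3.1]{LR} of controlling the norm by inserting long intervals on which the driving term is constant.

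Section \ref{background} fixes notation and describes the idea of the construction. Theorem \ref{main} is proved in Section \ref{construction}. Section \ref{further} contains the proofs of Theorem \ref{dim} and Corollary \ref{weld}. The first of these needs only Section \ref{sorting} from the main construction.

\section{Background and Motivation}\label{background}

\subsection{Notation for the Loewner equation}

A \emph{driver} is a continuous function $\l:[0,T]\to\R$ with $\l(0)=0$, and $T=T(\l)$ is its \emph{duration}. The solution of
$$\partial_tg_t(z)=\frac2{g_t(z)-\l(t)},\qquad g_0(z)=z,$$
maps $\H\setminus K_t$ conformally onto $\H$, where $K_t$ is the hull at time $t$. A continuous curve $\gamma$ is the \emph{trace} of $\l$ if $\H\setminus K_t$ is always the unbounded component of $\H\setminus\gamma[0,t]$. We write
$$K_\l=K_T,\qquad F_\l(z)=g_T^{-1}(z+\l(T)).$$
If $\l$ has a trace, then $F_\l$ extends to a uniformly continuous map on $\Hb$.

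The driver $\alpha*\beta$ has the increments of $\alpha$ followed by those of $\beta$. We have $F_{\alpha*\beta}=F_\alpha\circ F_\beta$. If $\alpha$ and $\beta$ have traces $\gamma_\alpha$ and $\gamma_\beta$, the trace of $\alpha*\beta$ is $\gamma_\alpha$ followed by $F_\alpha\circ\gamma_\beta$. The driver $\l^{(s)}(t)=s\l(t/s^2)$ has the same norm as $\l$, and its hulls are dilated by $s$. Passing to $-\l$ reflects the hulls in the imaginary axis. The \emph{pause} $p_\tau$ is the zero function on $[0,\tau]$. It generates a vertical segment, and $F_{p_\tau}(z)=\sqrt{z^2-4\tau}$.

By \cite{MR} and \cite{Li}, a driver of norm at most $\sigma<4$ generates a slit, which is the image of a vertical segment under a $k(\sigma)$-quasiconformal self-map of $\H$. We also need some standard facts.

\begin{lemma}\label{facts}
\begin{enumerate}
\item[(a)] If $\norm\l\le4$, then $K_\l\subset\{|z|\le5\sqrt T\}$ and $|F_\l(z)-z|\le20\sqrt T$ on $\H$.
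\item[(b)] If $\l\le0$, $z\in\H$ and $\Re z>0$, then $z\notin K_\l$ and $\Re F_\l^{-1}(z)>0$. By reflection, $K_\l\subset\{\Re z\ge0\}$ if $\l\ge0$.
\item[(c)] If $\l_n\to\l$ uniformly and $T(\l_n)\to T(\l)$, then $F_{\l_n}\to F_\l$ locally uniformly in $\H$. If $V\subset\H$ is open, every compact subset of $F_\l(V)$ lies in $F_{\l_n}(V)$ for large $n$.
\item[(d)] If drivers $\l_n$ and their traces converge uniformly to $\l$ and $\gamma$, then $\gamma$ is the trace of $\l$.
\end{enumerate}
\end{lemma}

Part (a) follows from $K_\l\subset[\min\l,\max\l]\times(0,2\sqrt T]$ and \cite[Corollary 3.44]{La}. In (b), $\Re g_t(z)$ is increasing. Part (c) is continuous dependence for the Loewner equation together with Rouch\'e's theorem, and (d) follows from (c) and Carath\'eodory's kernel theorem.

\subsection{Gluing Lip$(1/2)$ drivers}

We cannot afford any loss in the norm. It will be controlled by two exact rules, the first of which is the one used in \cite{LR}.

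\begin{lemma}\label{glue}
Let $\alpha$ and $\beta$ have norm at most $\sigma$.
\begin{enumerate}
\item[(a)] If $\tau\ge2\sqrt{T(\alpha)T(\beta)}$, then $\norm{\alpha*p_\tau*\beta}\le\sigma$.
\item[(b)] If $\alpha$ is nondecreasing and $\beta\ge0$, then $\norm{\alpha*(-\beta)}\le\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\sqrt x+\sqrt y\le\sqrt{x+y+\tau}$ whenever $x\le T(\alpha)$ and $y\le T(\beta)$. In (b), an increment across the junction is the difference of two nonnegative increments over shorter time intervals.
\end{proof}

Fix a bound $\sigma\le4$. Except in Section \ref{dimsec}, we take $\sigma=4$. Call a driver \emph{positive} if it is nonnegative and has norm at most $\sigma$. Call a driver $e$ \emph{attachable} if $\alpha*e$ is positive for every positive $\alpha$ with $T(\alpha)\le1/16$. In particular $e$ itself is then positive. By scaling, if $e$ is attachable, then
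\begin{align}
&\alpha*e^{(s)}\text{ is positive whenever $\alpha$ is positive and } s^2\ge16\,T(\alpha),\label{att1}\\
&e'*e^{(s)}\text{ is attachable whenever $e'$ is attachable and } s^2\ge16\,T(e')+1.\label{att2}
\end{align}

\subsection{Bubbles and spirals}

Let $b(t)=4-4\sqrt{1-t}$ on $[0,1]$. Its trace is a simple curve from $0$ to $2$ that lies in $\H$ except for its endpoints (\cite{KNK}, \cite[Section 3.3]{LMR}). Together with $[0,2]$ it bounds a Jordan domain $B$, all of whose points are swallowed at time 1. Put $\Omega=\H\setminus\overline B=F_b(\H)$. For small $\theta>0$, the driver $\cos\theta\cdot b$ has norm less than 4. Its trace just fails to close up and spirals inwards instead.

Fix $c\in(0,1)$ so that the disc $\{|z-2|\le c^2\}$ is disjoint from $2\overline\Omega$. Since $|F_{p_1}(z)|^2=|z-2|\,|z+2|$,
\begin{equation}\label{away}
|F_{p_1}(z)|\ge c\qquad\text{for all }z\in2\overline\Omega\text{ with }\Re z\ge0.
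\end{equation}
Set
$$Q=\{z\in\H:\ \Re z>0,\ |z|<c\},\qquad\Lambda=100/c.$$
By \eqref{away}, $F_{p_1}^{-1}(Q)\subset2B$. So all of $Q$ is swallowed at the final time by the \emph{door}
$$d=p_1*b^{(2)},\qquad T(d)=5.$$
Let $d_r$ be the restriction of $d$ to $[0,5-r^2]$, so that $d=d_r*b^{(r)}$ and $d_0=d$. For $0<r\le2$ the driver $d_r$ generates a slit. We think of it as the door left ajar.

Here is the idea of the construction. After a door has been nearly closed, a spiral can sweep through $Q$ with a very thin channel between its turns. The driver rises while the curve spirals in, so Lemma \ref{glue}(b) allows it to fall while the curve travels back out. This lets the curve work on the left half of the channel. We cut that half into small cells and repeat the procedure in each cell.

Done in this way, the procedure would lose half of the mass in every generation. However, the right half of the channel remains open, and after a pause we can send a new spiral through it. With $k$ attempts in generation $k$, the loss is of order $2^{-k}$, which is summable. For the limit to be a curve, the attempts made in one cell must not wander into the older part of the channel. So each cell gets a door of its own. This door is kept closed until the attempts have been chosen, and is then opened slightly to make the curve simple.

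\section{A Trace Through Almost Every Point}\label{construction}

\subsection{How a spiral sorts the points of $Q$}\label{sorting}

For $0\le r<1$ and $25\le\tau\le26$, put $\theta=r^4$ and
$$\iota=\iota_{r,\tau}=d_r*p_\tau*(\cos\theta\cdot b)^{(\sqrt\tau)}.$$
This is the inward trip. It generates a slit when $r>0$. Given a positive driver $\omega$ with $T(\omega)\le1$, define
$$u_{r,\tau}[\omega]=\iota_{r,\tau}*(-\omega)*p,$$
where $p$ is the pause that makes the total duration 64. Then $T(p)\ge6$ and $T(\omega)+T(p)\le10$. We write $u$ for the case in which $r=0$, $\tau=25$ and $\omega$ is empty.

\begin{lemma}\label{unitatt}
Suppose that $b^{(2)}|_{[0,4-r^2]}$ and $\cos\theta\cdot b$ have norm at most $\sigma$, as is always the case for $\sigma=4$. Then $d_r$ and $u_{r,\tau}[\omega]$ are attachable.
\end{lemma}

\begin{proof}
Let $\alpha$ be positive with $T(\alpha)\le1/16$. Since $1\ge2\sqrt{4/16}$, Lemma \ref{glue}(a) shows that $\alpha*d_r$ is positive. The last factor of $\iota$ is increasing and rises by more than $4\ge\max\omega$. By Lemma \ref{glue}(b), this factor followed by $-\omega$ is positive, and its duration is at most 27. As $25\ge2\sqrt{(5+1/16)\cdot27}$, Lemma \ref{glue}(a) applies once more.
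\end{proof}

Write $\Phi=F_\iota$. For $z$ off the slit of $\iota$, put $w=w(z)=\Phi^{-1}(z)$. Then $\log|w|$ measures the position of $z$ along the spiral channel, and $\arg w$ measures its position across the channel. The next lemma says that the channel is thin near $z$, and that $\arg w$ is very sensitive to $\tau$.

\begin{lemma}\label{spiral}
Let $E\subset Q$ be compact and let $L>1$. The following hold as $r\to0$, uniformly for $z\in E$ and $\tau\in[25,26]$.
\begin{enumerate}
\item[(a)] There are numbers $a_r(z)\to\infty$, not depending on $\tau$, such that modulo $\pi$
$$\tau a_r(z)+o(1)\equiv\begin{cases}\arg w&\text{if $z$ is off the slit,}\\0&\text{if $z$ is on the slit.}\end{cases}$$
\item[(b)] We have $w\to0$. For each fixed small $r$, $|w|$ is bounded away from $0$.
\item[(c)] For small $r$, the map $\Phi$ sends $\{w'\in\Hb:\ |w|/L\le|w'|\le L|w|\}$ into the hyperbolic disc of $\H$ with center $z$ and radius $r$. In the interior of this half-annulus,
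$$|w'\Phi'(w')|\asymp|w\Phi'(w)|\le r,$$
with absolute constants.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow $z$ through the three factors of $\iota$.

\smallskip\noindent{\it The door.} Let $y=F_{d_r}^{-1}(z)$, and regard $Y=y/r$ as a function of $s=\log(1/r)$, starting from $r=2$. The Loewner equation becomes
$$\frac{dY}{ds}=Y+\frac4Y-4=\frac{(Y-2)^2}{Y}.$$
Hence $\Log(Y-2)-2/(Y-2)-s$ is constant, and the constant is bounded for $z\in E$. Since $d$ swallows $z$, the point $y$ lies in the hull of $b^{(r)}$, so $|Y|\le5$. It follows that $Y\to2$ uniformly. Therefore $\frac d{ds}\log\Im Y=1-4/|Y|^2\to0$, and
$$y=2r(1+o(1)),\qquad\Im y=r^{1+o(1)}.$$

\noindent{\it The pause.} Put $x=F_{p_\tau}^{-1}(y)/\sqrt\tau=\sqrt{4+y^2/\tau}$ and $\xi=x-2$. Then
\begin{equation}\label{xi}
|\xi|\asymp r^2,\qquad\Im\xi=r^{2+o(1)},\qquad\arg\xi\to0,\qquad
-\frac2\xi=-\frac{8\tau}{y^2}-\frac2{x+2}.
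\end{equation}
Define $a_r(z)=\Im(-8/y^2)$. This number does not depend on $\tau$, and it equals $r^{-2+o(1)}$.

\smallskip\noindent{\it The spiral.} Let $\l=\cos\theta\cdot b$ and $\Psi=F_\l$. After time $1-q^2$, the driver $\l$ continues as $\l^{(q)}$. So for $0<q\le1$ and $\eta\in\H$,
$$g_{1-q^2}(\Psi(\eta))-\l(1-q^2)=q\,\Psi(\eta/q).$$
Differentiating at $q=1$ gives
\begin{equation}\label{ode}
\eta\,\Psi'(\eta)=v(\Psi(\eta)),\qquad\text{where}\quad v(x)=\frac{(x-\beta)(x-\bar\beta)}x,\quad\beta=2e^{i\theta}.
\end{equation}
In particular $\Psi$ omits $\beta$. A primitive of $1/v$ is
$$\zeta(x)=\frac12\big[\Log(x-\beta)+\Log(x-\bar\beta)\big]+\frac{\cot\theta}{2i}\big[\Log(x-\beta)-\Log(x-\bar\beta)\big].$$
Analytic continuation around $\beta$ changes $\zeta$ by $\pi(\cot\theta+i)$. Also, $\Log\eta-\zeta(\Psi(\eta))\to0$ as $\eta\to i\infty$. By \eqref{ode}, this difference therefore lies in $\pi(\cot\theta+i)\Z$ for every $\eta\in\H$. If $z$ is off the slit, then $x=\Psi(w/\sqrt\tau)$, and we obtain
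\begin{equation}\label{logw}
\Log(w/\sqrt\tau)=\zeta(x)-n\pi(\cot\theta+i),\qquad n=\lfloor\Im\zeta(x)/\pi\rfloor.
\end{equation}
If $z$ is on the slit, the same formula at nearby points shows that $\Im\zeta(x)\in\pi\Z$.

Since $\theta=r^4$ is much smaller than $\Im\xi$, a Taylor expansion gives
$$\zeta(x)=\Log\xi-\frac2\xi+O\Big(\frac\theta{|\xi|}+\frac{\theta^2}{|\xi|^3}\Big)=\Log\xi-\frac2\xi+O(r^2).$$
By \eqref{xi}, $\Im\zeta(x)=\tau a_r(z)+o(1)$ and $\Re\zeta(x)=O(r^{-2})$. This proves (a). It also shows that $n\ge1$, and since $\cot\theta\sim r^{-4}$, (b) follows from \eqref{logw}.

For (c), consider the disc $\{|x'-x|\le\frac12\Im x\}$. By \eqref{xi}, $|v|\asymp r^4$ on this disc, while its radius is $r^{2+o(1)}$. We integrate \eqref{ode} along straight segments of length at most $\log L+\pi$ in the variable $\Log\eta$. This shows that $x'=\Psi(w'/\sqrt\tau)$ stays within distance $C_Lr^4$ of $x$, for all $w'$ in the closed half-annulus. So the hyperbolic distance from $x'$ to $x$ is at most $r^{2+o(1)}$.

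Now $\Phi(w')=H(x')$, where $H(x')=F_{d_r*p_\tau}(\sqrt\tau\,x')$ is a univalent self-map of $\H$ with $H(x)=z$. The first claim in (c) follows from the Schwarz--Pick lemma. The second follows from $w'\Phi'(w')=H'(x')v(x')$, the Koebe distortion theorem, and the bound $|H'(x)|\le\Im z/\Im x\le r^{-2+o(1)}$.
\end{proof}

\subsection{Frames and schemes}

For $k\ge5$, let $\e_k=2^{-k}$. Choose $\rho_k\ge200$ so large that, with $R_k=9\rho_k\Lambda^{k+1}$,
\begin{equation}\label{rho}
\log\frac{\e_k(\rho_k-1)}{51}\ge(1-\e_k)\log R_k.
\end{equation}
The \emph{frame of order $k$} is the driver
$$G_k=d*u^{(\rho_k\Lambda)}*u^{(\rho_k\Lambda^2)}*\cdots*u^{(\rho_k\Lambda^k)}.$$
It consists of a door and of placeholders for $k$ attempts. Its duration $T_k$ satisfies $\sqrt{T_k}\le9\rho_k\Lambda^k=R_k/\Lambda$. It has a trace, and it is attachable by Lemma \ref{unitatt} and \eqref{att2}. Put
$$A_k=\{z\in\Hb:\ c\le|z|\le5\sqrt{T_k}\},\qquad D_k=\{z\in\H:\ \Re z>50,\ |z|<\rho_k\}\subset A_k.$$
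Write $G_k=p_1*\beta$. Then $\beta$ is nonnegative and begins with $b^{(2)}$, so its trace lies in $2\overline\Omega\cap\{\Re z\ge0\}$. By \eqref{away} and Lemma \ref{facts}(a), the trace of $G_k$ lies in $A_k$ during the times $[1,T_k]$.

A \emph{scheme of order $k$} is a driver given as a finite concatenation of pieces of two kinds: \emph{slit pieces}, which are drivers that generate slits, and frames $\pm G_k^{(s)}$. Suppose that a frame $G_k^{(s)}$ is preceded by the part $\alpha$ of the scheme. Its \emph{cell} is the compact set $F_\alpha(sA_k)$, and its \emph{target} is the open set $F_\alpha(sD_k)$. For $-G_k^{(s)}$, we reflect $A_k$ and $D_k$ in the imaginary axis first. The cell contains the target, and it contains the trace of the scheme during the frame, except during the frame's initial pause.

We use three properties of a scheme.

\begin{itemize}
\item It is \emph{stable} if the driver obtained by replacing each frame $\pm G_k^{(s)}$ with $\pm e^{(s)}$ is attachable, for all choices of attachable drivers $e$ of duration $T_k$. Different frames may receive different $e$.

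\item It is \emph{$\eta$-fine} if all its cells have diameter less than $\eta$ and all its frames have duration less than $\eta$.

\item It is \emph{clean} if its cells and its trace at positive times lie in $\H$, and the following holds. For each frame, with final time $t'$, there is an earlier slit piece $\iota$, with final time $a'$, such that
\begin{equation}\label{protect}
F_\iota\big(\{z\in\Hb:\ |z|\le5\sqrt{t'-a'}\}\big)\subset\H.
\end{equation}
\end{itemize}

A stable scheme has norm at most 4. If the frames of a stable scheme are replaced by stable schemes of the same duration, sign and scale, the result is again stable. Cleanness is preserved by scaling, reflection and concatenation. Condition \eqref{protect} will be used to show that the limit curve is simple.

\subsection{Refining a frame}

We begin with a single attempt. It catches about half of the mass in targets, and returns nearly all of the remainder to a larger copy of $Q$.

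\begin{lemma}\label{attempt}
Let $k\ge5$, $q\in[0,1]$ and $\eta>0$, and let $\nu$ be a finite Borel measure on $Q$. There are a clean, stable, $\eta$-fine scheme $\tilde u=u_{r,\tau}[\omega]$ of order $k$ with $\sup|\tilde u-u|<\eta$, and disjoint Borel sets $W,W'\subset Q$, such that $W$ is covered by the targets of $\tilde u$, $W'\subset F_{\tilde u}(\Lambda Q)$, and
\begin{equation}\label{gain}
\nu(W)+q\,\nu(W')\ge\big(\tfrac12-2\e_k\big)(1+q)\,\nu(Q).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$ from $\e_k$, $\rho_k$, $R_k$ and $G_k$. Choose a compact set $E\subset Q$ with $\nu(E)\ge(1-\e)\nu(Q)$. We will apply Lemma \ref{spiral} with $L=R^2$ and small $r$. Fix a small $\eta'>0$, and let $\tau\in[25,25+\eta']$ and $s_0\in[1,R]$ be parameters.

Say that a point $z\in E$ off the slit of $\iota$ \emph{wins at scale} $s\in s_0R^{\Z}$ if $w=w(z)$ satisfies
\begin{equation}\label{win}
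\Re w<-51s\qquad\text{and}\qquad|w|<(\rho-1)s.
\end{equation}
Let $W$ be the set of points that win at some scale. Let $W'$ be the set of points of $E$ off the slit with $\Re w>0$. By Lemma \ref{spiral}(b), wins occur at only finitely many scales $s_1<\dots<s_m$, and $s_m\to0$ uniformly as $r\to0$. Set
$$\omega=G^{(s_1)}*\cdots*G^{(s_m)},\qquad\tilde u=u_{r,\tau}[\omega].$$
The slit pieces of $\tilde u$ are $\iota$ and the final pause. Since $T(\omega)\to0$, we have $\sup|\tilde u-u|<\eta$ once $\eta'$ and $r$ are small.

Let $\omega_i$ be the part of $\omega$ before its $i$-th frame. Then
\begin{equation}\label{prev}
T(\omega_i)\le2T_ks_i^2/R^2\le2s_i^2/\Lambda^2.
\end{equation}
By \eqref{att1}, $\omega$ remains positive when its frames are replaced by attachable drivers of the same duration. So Lemma \ref{unitatt} shows that $\tilde u$ is stable.

By \eqref{prev} and Lemma \ref{facts}(a), $|F_{\omega_i}(z)-z|\le cs_i/2$. It follows that the $i$-th target of $-\omega$ contains every $w\in\H$ satisfying \eqref{win} with $s=s_i$. Hence the targets of $\tilde u$ cover $W$. It also follows that the $i$-th cell of $-\omega$ lies in
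$$\{w'\in\Hb:\ s_i/R\le|w'|\le Rs_i\}.$$
Some $z\in E$ wins at scale $s_i$, and then $|w(z)|/\rho<s_i<|w(z)|$. By Lemma \ref{spiral}(c), $\Phi$ maps the displayed half-annulus into the hyperbolic disc of radius $r$ about $z$. So the cells of $\tilde u$ lie in $\H$, and $\tilde u$ is $\eta$-fine for small $r$.

In particular, $\Phi(\pm Rs_m)\in\H$. The real points that the slit map $\Phi$ sends into $\H$ form an interval. Hence $\Phi$ maps the whole closed half-disc of radius $Rs_m$ into $\H$. Since $5\sqrt{T(\omega)}\le Rs_m$, this proves \eqref{protect}. It also shows that the trace of $\tilde u$ lies in $\H$ at positive times. So $\tilde u$ is clean.

The part of $\tilde u$ after $\iota$ is nonpositive and has duration at most 10. If $z\in W'$, Lemma \ref{facts}(a) and (b) show that $F_{\tilde u}^{-1}(z)$ has positive real part, and modulus at most $|w|+20\sqrt{10}<100=c\Lambda$. Thus $W'\subset F_{\tilde u}(\Lambda Q)$.

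It remains to arrange \eqref{gain}. Choose $\tau$ and $\log s_0$ independently and uniformly in their ranges. By Lemma \ref{spiral}(a), as $r\to0$ the probability that $z$ is on the slit tends to 0, and the law of $\arg w$ tends to the uniform law on $(0,\pi)$. Both statements are uniform for $z\in E$. Therefore
$$\mathbb P(z\in W')\to\frac12,\qquad\mathbb P(\Re w\le-\e|w|)\to\frac12-\frac{\arcsin\e}\pi\ge\frac{1-\e}2.$$
If $\Re w\le-\e|w|$, then $z$ wins as soon as $s_0R^\Z$ meets the interval $\big(|w|/(\rho-1),\,\e|w|/51\big)$. Given $\tau$, this has probability at least $1-\e$ by \eqref{rho}. So for small $r$, every $z\in E$ belongs to each of $W$ and $W'$ with probability at least $\frac12-\e$. By Fubini's theorem, the expectation of the left side of \eqref{gain} is at least $(\frac12-\e)(1+q)\nu(E)$. Hence \eqref{gain} holds for some choice of $\tau$ and $s_0$.
\end{proof}

Next we make $k$ attempts in a row, and then open the door.

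\begin{lemma}\label{refine}
Let $k\ge5$ and $\eta>0$, and let $\nu$ be a finite Borel measure on $D_k$. There is a clean, stable, $\eta$-fine scheme $\tilde G$ of order $k+1$ and duration $T_k$ such that
\begin{enumerate}
\item[(a)] $\tilde G$ begins and ends with pauses of length at least $1$, and $\sup|\tilde G-G_k|<\eta$;
\item[(b)] the trace of $\tilde G$ lies in $A_k$ during the times $[1,T_k]$;
\item[(c)] the targets of $\tilde G$ cover a subset of $D_k$ of measure at least $(1-6\cdot2^{-k})\,\nu(D_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q_0=0$ and $q_n=(\frac12-2\e_{k+1})(1+q_{n-1})$. Then $1-q_n\le\frac12(1-q_{n-1})+4\e_{k+1}$, so that
$$1-q_k\le2^{-k}+8\e_{k+1}=5\cdot2^{-k}.$$
We claim that for every $n$, every $\eta'>0$ and every finite measure $\nu'$ on $Q$, there is an $\eta'$-fine scheme
$$\chi=\tilde u_1*\tilde u_2^{(\Lambda)}*\cdots*\tilde u_n^{(\Lambda^{n-1})}$$
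whose targets cover a set of measure at least $q_n\nu'(Q)$. Here each $\tilde u_j$ is a scheme of order $k+1$ as in Lemma \ref{attempt}, within $\eta'$ of $u$.

The case $n=0$ is trivial. For $n\ge1$, choose $\tilde u_1$ by Lemma \ref{attempt} with $q=q_{n-1}$. Transfer $\nu'|_{W'}$ to $Q$ by the map $\Lambda^{-1}F_{\tilde u_1}^{-1}$, and apply the claim for $n-1$ to this measure. In doing so, use a tolerance so small that the new cells have diameter less than $\eta'$ after dilation by $\Lambda$ and application of the uniformly continuous map $F_{\tilde u_1}$. The targets then cover measure at least $\nu'(W)+q_{n-1}\nu'(W')\ge q_n\nu'(Q)$, which proves the claim.

Write $s=\rho_k\Lambda$. By Lemma \ref{facts}(a), $D_k$ misses $K_d$ and $F_d^{-1}(D_k)\subset sQ$. Apply the claim with $n=k$ to the image of $\nu$ under $s^{-1}F_d^{-1}$, and define
$$\tilde G=d_r*\chi^{(s)}*p_{r^2}.$$
Here $\eta'$ is chosen first and $r>0$ afterwards, both small. The scheme $\tilde G$ is clean, being a concatenation of clean schemes. It is stable by Lemma \ref{unitatt} and \eqref{att2}, for the same reason that $G_k$ is attachable. Property (a) is clear.

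The images under $F_d$ of the cells of $\chi^{(s)}$ are small if $\eta'$ is small. The images under $F_d$ of its targets cover measure at least $q_k\nu(D_k)$. These cells are compact subsets of $\H$, and $F_{d_r}\to F_d$ as $r\to0$. So Lemma \ref{facts}(c) and inner regularity of $\nu$ give fineness and (c) for small $r$.

For (b), let $b_r=b^{(2)}|_{[0,4-r^2]}$. The trace of $\chi^{(s)}*p_{r^2}$ lies in the union of a vertical segment at $0$ and a compact subset of $\H$ that does not depend on $r\le1$. Since $rB\subset\{\Re z>0,\ |z|\le5r\}$, this trace lies in $r\overline\Omega$ when $r$ is small. From $b^{(2)}=b_r*b^{(r)}$ we get $F_{b_r}(r\overline\Omega)\subset2\overline\Omega$. So the trace of the nonnegative driver $b_r*\chi^{(s)}*p_{r^2}$ lies in $2\overline\Omega\cap\{\Re z\ge0\}$. Now (b) follows from \eqref{away} and Lemma \ref{facts}(a).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

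The main step is a version of the theorem in finite time.

\begin{prop}\label{finite}
For every finite Borel measure $\nu$ on $D_5$, there is a driver of duration $T_5$ and norm at most $4$ that generates a slit $\gamma$ with $\nu(\gamma\cap D_5)\ge\frac12\nu(D_5)$.
\end{prop}

\begin{proof}
We construct stable schemes $\l_k$ of order $k\ge5$ and duration $T_5$, with traces $\gamma_k$, together with compact sets $E_k$ covered by the targets of $\l_k$. Let $\delta_k$ be the largest diameter of a cell of $\l_k$. We will arrange that
\begin{enumerate}
\item[(1)] $\l_{k+1}$ arises from $\l_k$ by replacing each frame with a clean scheme of the same duration, and $\l_{k+1}$ is $2^{-k-1}$-fine;
\item[(2)] $\sup|\l_{k+1}-\l_k|\le2^{-k}$ and $\sup|\gamma_{k+1}-\gamma_k|\le\delta_k+2^{-k}$;
\item[(3)] $E_{k+1}\subset E_k$ and $\nu(E_{k+1})\ge(1-7\cdot2^{-k})\,\nu(E_k)$.
\end{enumerate}
Start with $\l_5=G_5$ and a compact set $E_5\subset D_5$ of measure at least $\frac{15}{16}\nu(D_5)$.

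\smallskip\noindent{\it The inductive step.} Split $E_k$ into disjoint Borel sets, each contained in the target of one frame of $\l_k$. We replace the frames one at a time, \emph{from the last to the first}. When the turn of a frame comes, the current driver has the form
$$\alpha*\big(\pm G_k^{(s)}\big)*\psi.$$
Here $\alpha$ is still unchanged, and $\psi$ is a clean scheme of order $k+1$. Take the part of $\nu|_{E_k}$ assigned to this frame, and pull it back to $D_k$ by $F_\alpha$, the dilation and, if needed, the reflection. Let $\tilde G$ be given by Lemma \ref{refine} for this measure and a small $\eta$, and replace $\pm G_k^{(s)}$ with $\pm\tilde G^{(s)}$.

The trace does not change before the frame or during its initial pause. During the rest of the frame, the old and the new trace both lie in the old cell, by Lemma \ref{refine}(b). The new cells are as small as we like, since $F_\alpha$ is uniformly continuous. The new targets contain a compact subset of the assigned set that carries at least the fraction $1-7\cdot2^{-k}$ of its measure. We select such a compact set.

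We must check the effect on $\psi$. Write $G_k=G'*p_1$ and $\tilde G=\tilde G'*p_1$. Since $\psi$ is clean, $F_{p_{s^2}}$ maps the trace and the cells of $\psi$ into a compact subset of $\H$. Their positions in the full scheme are obtained by then applying $F_\alpha\circ F_{\pm G'^{(s)}}$ before the replacement, and $F_\alpha\circ F_{\pm\tilde G'^{(s)}}$ after it. By Lemma \ref{facts}(c), taking $\eta$ small makes the later trace and the later cells move as little as we wish. It also keeps the compact sets selected earlier inside the targets.

There are only finitely many frames, so we can achieve (1)--(3), with $E_{k+1}$ the union of the selected sets. The scheme $\l_{k+1}$ is stable because $\l_k$ and all the $\tilde G$ are.

\smallskip\noindent{\it The limit.} By (1) and (2), $\l_k\to\l$ and $\gamma_k\to\gamma$ uniformly. We have $\norm\l\le4$, and $\gamma$ is the trace of $\l$ by Lemma \ref{facts}(d). Each point of $E_k$ lies in a cell of $\l_k$, and so within $\delta_k$ of $\gamma_k$. Therefore $\bigcap_kE_k\subset\gamma$. By (3),
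$$\nu\Big(\bigcap_kE_k\Big)\ge\frac{15}{16}\Big(1-\sum_{k\ge5}7\cdot2^{-k}\Big)\nu(D_5)\ge\frac12\,\nu(D_5).$$

\noindent{\it The limit is a slit.} Let $F_a$ and $F_a^j$ be the maps belonging to $\l|_{[0,a]}$ and $\l_j|_{[0,a]}$. Then $F_a^j\to F_a$ locally uniformly in $\H$, and $F_a(\H)$ is disjoint from $\R\cup\gamma[0,a]$. Fix $t>0$. We show that $\gamma(t)\in\H\setminus\gamma[0,t)$.

Suppose first that $t\in(a,a']$, where $[a,a']$ is occupied by a slit piece of some $\l_k$. Let $\Gamma$ be the slit of this piece. The piece is never altered afterwards, so $\gamma_j(t')=F_a^j(\Gamma(t'-a))$ for all $j\ge k$ and $t'\in(a,t]$. Letting $j\to\infty$, we see that $\gamma$ is injective on $(a,t]$ with values in $F_a(\H)$. This gives the claim.

Otherwise $t$ belongs to a frame of $\l_k$ for every $k$. For $k\ge6$, this frame is part of the clean scheme that replaced a frame of $\l_{k-1}$. That scheme contains an earlier slit piece $\iota$, occupying an interval $[a,a']$, for which the set $X$ on the left side of \eqref{protect} is a compact subset of $\H$. Since $\norm{\l_j}\le4$, Lemma \ref{facts}(a) gives $\gamma_j(t)\in F_a^j(X)$ for all $j\ge k$. Hence $\gamma(t)\in F_a(X)$, and so $\gamma(t)\notin\R\cup\gamma[0,a]$. By (1), $a\to t$ as $k\to\infty$. This proves the claim.
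\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the null sets of $\mu$ matter, so we may assume that $\mu$ is finite. Let $\alpha$ be a driver of norm at most 4 that generates a slit. It suffices to extend $\alpha$ to a driver of the same kind, longer by at least one unit of time, that covers at least $1/8$ of the mass not yet covered. The theorem then follows by iteration.

Let $\nu$ be the image under $F_\alpha^{-1}$ of the restriction of $\mu$ to $\H\setminus K_\alpha$. If the imaginary axis carries a third of $\nu$, we append a long pause. Otherwise there is a compact set $E$ in one of the two open quadrants with $\nu(E)\ge\frac14\nu(\H)$. By symmetry we may assume that it is the right quadrant.

Let $\tau$ be large and put $s=\sqrt\tau/50$. On $E$, the map $s^{-1}F_{p_\tau}^{-1}(z)=s^{-1}\sqrt{z^2+4\tau}$ tends uniformly to $100$ as $\tau\to\infty$. So it sends $E$ into $D_5$. Let $e$ be given by Proposition \ref{finite} for the image of $\nu|_E$ under this map. Then $\alpha*p_\tau*e^{(s)}$ generates a slit, which covers additional mass at least $\frac18\nu(\H)$. Its norm is at most 4 by Lemma \ref{glue}(a), because $\tau\ge2\sqrt{T(\alpha)\,s^2T_5}$ for large $\tau$.
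\end{proof}

\section{Dimension and Welding}\label{further}

\subsection{Proof of Theorem \ref{dim}}\label{dimsec}

The upper bound follows from \cite{Li}, since a $k$-quasiconformal image of a segment has dimension at most $2k/(k+1)$ \cite{A}. For the lower bound we make a single attempt in each generation and use the same parameters in all generations. This gives a self-similar driver.

Define a small $r$ by $\sigma=4\cos(r^4)$, so that $\log\frac1r\asymp\log\frac1{4-\sigma}$. The norm of $b^{(2)}|_{[0,4-r^2]}$ is $4\sqrt{(2-r)/(2+r)}\le\sigma$. So Lemma \ref{unitatt} applies with this $\sigma$. Take $\tau=25$.

Fix a closed disc $V\subset Q$, and let $V'$ be the concentric closed disc of half the radius. Put $h=\frac1{100}\min_V\Im z$ and $R=300/h$. Constants below depend only on $V$. Let $s_1<\dots<s_m$ be those integer powers $s$ of $R$ for which $s\le|w(z)|<Rs$ holds for some $z\in V'$. For each $i$, choose such a point $z_i$, and set $w_i=w(z_i)$ and $\delta_i=|w_i\Phi'(w_i)|$.

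Apply Lemma \ref{spiral} with $E=V'$ and $L=R^2$. For small $r$, the sum $\sum s_i$ is as small as we like, and $\delta_i\le r$. The sets $\Phi(\{w'\in\H: s_i\le|w'|<Rs_i\})$ have area $O(\delta_i^2)$. They cover $V'$ except for the slit of $\iota$, which has area zero. Thus
\begin{equation}\label{area}
\sum_i\delta_i^2\ge c_0>0.
\end{equation}

Consider the map
$$e\longmapsto u_{r,25}\big[e^{(s_1)}*\cdots*e^{(s_m)}\big].$$
By \eqref{att1} and Lemma \ref{unitatt}, it preserves the set of attachable drivers of duration 64. This set is nonempty and closed in the supremum norm, and the map is a contraction with constant $\sum s_i<1$. Let $e$ be its fixed point. Since $\norm e\le\sigma<4$, it generates a slit $\gamma$.

Let $F_i$ be the map belonging to $e^{(s_1)}*\cdots*e^{(s_{i-1})}$, and put
$$\varphi_i(z)=\Phi\big(-\overline{F_i(s_iz)}\big).$$
These are injective anticonformal self-maps of $\H$. The fixed point equation gives $\varphi_i(\gamma\cap\H)\subset\gamma$. By Lemma \ref{facts}(a),
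$$|F_i(s_iz)/s_i-z|\le20\sqrt{128}/R\le h\qquad\text{on }\H.$$
So the sets $F_i(s_iV)$ lie in the pairwise disjoint half-annuli $\{hs_i\le|w'|\le2s_i\}$. By Cauchy's estimate, $|F_i'|\asymp1$ on $s_iV$. Lemma \ref{spiral}(c) now shows that the sets $\varphi_i(V)$ are disjoint subsets of $V$, and that the derivative of $\varphi_i$ has size comparable to $\delta_i$ on $V$. By the Koebe distortion theorem,
$$c_1\delta_i|z-z'|\le|\varphi_i(z)-\varphi_i(z')|\le C_1\delta_i|z-z'|\qquad(z,z'\in V).$$

For small $r$, the $\varphi_i$ therefore form an iterated function system on $V$ with disjoint images. The slit $\gamma$ meets $V$, for instance at $\Phi(|w_1|)$, so it contains the attractor of this system. By \cite[Proposition 9.7]{F}, the attractor has dimension at least $\delta$ whenever $\sum(c_1\delta_i)^\delta\ge1$. For $0<\delta<2$, \eqref{area} gives
$$\sum_i(c_1\delta_i)^\delta\ge(c_1r)^{\delta-2}c_1^2c_0.$$
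The right side is at least 1 for $\delta=2-C/\log\frac1r$, if $C$ is large enough. This proves the theorem. \qed

\subsection{Proof of Corollary \ref{weld}}

In this section slits may start at any real point. The \emph{welding} of a slit $\gamma[0,T]$ is the pairing of those real points that have the same image under $g_T^{-1}$. We need to know that small quasiconformal deformations increase the norm only slightly.

\begin{lemma}\label{qc}
For every $\e>0$ there is $k>1$ with the following property. If $\gamma$ is a slit of norm at most $4$ and $h$ is a $k$-quasiconformal self-map of $\H$ fixing $\infty$, then $h(\gamma)$ has norm at most $4+\e$.
\end{lemma}

\begin{proof}
Suppose not. Choose a time interval on which the bound fails, map out the earlier parts of both slits, and normalize by affine maps. We obtain slits $\gamma_n$ from $0$, whose drivers $\l_n$ have duration 1 and norm at most 4, and $k_n$-quasiconformal maps $h_n$ fixing $0,1,\infty$, with $k_n\to1$. The drivers $\tilde\l_n$ of $h_n(\gamma_n)$ have durations $t_n$ and satisfy $|\tilde\l_n(t_n)|>(4+\e)\sqrt{t_n}$.

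The maps $h_n$ tend to the identity locally uniformly on $\Hb$, so all the slits lie in a fixed disc. Let $g_n$ and $\tilde g_n$ be the final Loewner maps of $\gamma_n$ and $h_n(\gamma_n)$. Along a subsequence they converge near $\infty$ to hydrodynamically normalized maps $g$ and $\tilde g$.

The maps $H_n=\tilde g_n\circ h_n\circ g_n^{-1}$ extend by reflection to $k_n$-quasiconformal maps of the plane, and they converge near $\infty$ to $\tilde g\circ g^{-1}=z+O(1/z)$. Every subsequential limit of $H_n$ is affine. So $H_n$ tends to the identity and $\tilde g=g$. It follows that $t_n\to1$, and that
$$\tilde\l_n(t_n)-\l_n(1)=H_n(\l_n(1))-\l_n(1)\to0.$$
This contradicts $|\l_n(1)|\le4$.
\end{proof}

Apply Theorem \ref{main} to Lebesgue measure, and choose $T$ so that $\gamma=\gamma[0,T]$ has positive area. Its norm is exactly 4, since it is not a quasi-arc. The rest is the usual Beltrami argument, which \cite{LR} also applies to its example.

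For $0\le t<1$, let $h_t(z)=z+O(1/z)$ be the quasiconformal map of the plane whose Beltrami coefficient is $t$ on $\gamma$ and on its reflection in $\R$, and $0$ elsewhere. By symmetry, $h_t$ preserves $\H$. For $t>0$, it is conformal in $\H\setminus\gamma$ but not in $\H$. So $\gamma$ is not removable.

The hydrodynamically normalized map of $\H$ onto $\H\setminus h_t(\gamma)$ is $h_t\circ g_T^{-1}$. Hence all the slits $h_t(\gamma)$ have the same welding. If $h_t(\gamma)=h_{t'}(\gamma)$, uniqueness of the normalized map gives $h_t=h_{t'}$ on $\H\setminus\gamma$, and then on $\H$ by continuity. Since $\gamma$ has positive area, this forces $t=t'$. By Lemma \ref{qc}, the norm of $h_t(\gamma)$ is at most $4+\e$ for all small $t$. \qed

\end{document}
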